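\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Locally Planar Bipartite Graphs Are 3-Choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Tarsi proved that planar bipartite graphs are 3-choosable. Their argument requires at most twice as many edges as vertices, and this fails on every surface of Euler genus at least 3. We prove that for every surface $\Sigma$ there is a $W$ such that every bipartite graph embedded in $\Sigma$ with edge-width at least $W$ is 3-choosable. The previous bound was 4, and 3 is best possible. The proof shows that the surplus edges can be paid for in places where the lists are not constant. Near such a place we give one color to a set of vertices in such a way that the remaining coloring problem is closer to the Alon--Tarsi bound.
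\end{abstract}

\section{Introduction}\label{intro}

Our graphs are simple, and apart from covering graphs they are finite. Surfaces are compact, connected, and without boundary, and we follow Mohar and Thomassen~\cite{MT01} for topological terminology. List coloring goes back to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ERT}. A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colors, and $G$ is \emph{$L$-colorable} if it has a proper coloring in which each $v$ receives a color from $L(v)$. We say $G$ is \emph{$k$-choosable} if it is $L$-colorable whenever all lists have size $k$.

\subsection{List Coloring Bipartite Graphs}

Bipartite graphs can need arbitrarily long lists~\cite{ERT}, but sparse ones cannot. The following is the theorem of Alon and Tarsi on orientations of bipartite graphs, combined with Hall's theorem.

\begin{thm}[\cite{AT92}]\label{thm: AT}
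A bipartite graph is $L$-colorable if each of its subgraphs $X$ satisfies $\sum_{v \in V(X)} (|L(v)|-1) \geq |E(X)|$.
\end{thm}

A bipartite graph with $n \geq 3$ vertices on a surface of Euler genus $g$ has at most $2n+2g-4$ edges. So, bipartite graphs on the sphere, projective plane, torus, and Klein bottle are 3-choosable. When $g \geq 3$, every quadrangulation has more than $2n$ edges, and Theorem~\ref{thm: AT} does not apply to it with lists of size 3.

\subsection{Locally Planar Graphs}

The \emph{edge-width} of an embedded graph is the length of a shortest noncontractible cycle. A property holds for \emph{locally planar} graphs if, on each surface, it holds whenever the edge-width is large enough.

Several classical theorems on list coloring planar graphs extend to this setting. Thomassen proved that planar graphs are 5-choosable~\cite{T94}, and that those of girth at least 5 are 3-choosable~\cite{T95}. DeVos, Kawarabayashi, and Mohar~\cite{DKM08} showed that locally planar graphs are 5-choosable. Postle and Thomas~\cite{PT18} showed that they are 4-choosable when triangle-free and 3-choosable when the girth is at least 5. Graphs with many 4-cycles behave differently, and Postle and Thomas note that their theory does not appear to cover 3-colorings of triangle-free graphs. For ordinary coloring, Hutchinson~\cite{H95} proved that locally planar graphs with even faces on orientable surfaces are 3-colorable, and Mohar and Seymour~\cite{MS02} treated the other surfaces.

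\subsection{Outline of the Paper and Open Questions}

These results leave the following question. As far as we know, it has been open for every surface of Euler genus at least 3.

\vspace{3mm}
\noindent {\bf Question:} Are locally planar bipartite graphs 3-choosable?
\vspace{3mm}

We show that the answer is yes.

\begin{thm}\label{thm: main}
For every surface $\Sigma$ there is an integer $W$ such that every bipartite graph embedded in $\Sigma$ with edge-width at least $W$ is 3-choosable.
\end{thm}

This improves the bound of 4 given by~\cite{PT18}. It is sharp because the planar graph $K_{2,4}$ is not 2-choosable.

In Section~\ref{gain} we define the \emph{gain} of a precoloring, which measures how many surplus edges it pays for. We show that a counterexample has no local precoloring of gain $2g$. In Section~\ref{fronts} we study \emph{fronts}. These are cycles up to which one color can be spread cheaply on either side of the bipartition. Vertices beyond a front whose lists lack that color produce gain, and it follows that a counterexample has no large front. In Section~\ref{positive} we show that near any suitable vertex there is a large front or a precoloring of positive gain. Section~\ref{final} completes the proof. Three lemmas about plane graphs are proved in the appendix.

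We use several known ideas. Coloring part of an embedded graph so that its neighbors lose few colors is the strategy of~\cite{DKM08}. Our counting is in the spirit of the potential method of Kostochka and Yancey~\cite{KY14}. The use of kernels in list coloring is due to Bondy, Boppana, and Siegel (see~\cite{AT92}).

Our $W$ is very large, and the proof relies on a global bipartition. So, two questions remain.

\vspace{3mm}
\noindent {\bf Question:} Can $W$ be taken logarithmic in the Euler genus?

\vspace{3mm}
\noindent {\bf Question:} Are locally planar graphs with even faces on orientable surfaces 3-choosable?

\section{Precolorings and Their Gain}\label{gain}

Fix a surface $\Sigma$ of Euler genus $g \geq 3$. For the rest of the paper we suppose that $G$ is a bipartite graph in $\Sigma$ of edge-width at least $W$, that all lists of $L$ have size 3, and that $G$ is not $L$-colorable. All constants may depend on $g$. Each statement below is asserted for $W$ large in terms of its numerical parameters, and in the end these parameters will depend only on $g$.

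\subsection{The Universal Cover}

We may assume that $G$ is a quadrangulation. To see this, first add paths of length at least $W$ and of suitable parity until every face is an open disc. In each face of length $2k$, insert $k$ concentric $2k$-cycles, join consecutive cycles by matchings, and join the outermost one to the facial walk in the same way. Then, join a new vertex to alternate vertices of the innermost cycle. This creates no shortcuts, and the new lists may be arbitrary.

Choose such a quadrangulation with as few vertices as possible. Then, \emph{every 4-cycle of $G$ bounds a face}. Otherwise, delete the vertices in the disc bounded by a 4-cycle and color the rest. For each set $Y$ of deleted vertices, planarity shows that at most $2|Y|$ edges lie within $Y$ or join $Y$ to the 4-cycle. So, the coloring extends by Theorem~\ref{thm: AT}.

Let $Q$ be the lift of $G$ to the universal cover of $\Sigma$. It is a locally finite quadrangulation of the plane in which every 4-cycle bounds a face. We lift $L$ and the bipartition $(A,B)$ to $Q$. Everything below also applies with $A$ and $B$ interchanged.

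For a cycle $O$ of $Q$, let $[O]$ be the closed disc that it bounds. \emph{Inside} $O$ means in the interior of $[O]$, and \emph{outside} means not in $[O]$. We say $O$ \emph{surrounds} each subset of $[O]$, and $O$ is \emph{$k$-wide} if every cycle surrounding it has length more than $k$. Let $Z(w,r)$ be the subgraph induced by the vertices within distance $r$ of $w$, together with the discs bounded by its cycles. This set projects injectively to $\Sigma$ when $W$ is large.

Call $v$ \emph{central} if every cycle that has $v$ inside and has diameter $d$ in $Q$ lies within distance $3d$ of $v$. Note that
\begin{equation}\label{eq: wide}
\text{if a central $v$ is inside $O$ and $[O] \not\subseteq Z(v,2k)$, then $O$ is $k$-wide.}
\end{equation}
Since $Q$ has finitely many vertex orbits, it contains a two-way infinite geodesic $\Lambda$. We fix one.

\begin{lem}\label{lem: central}
Each $w \in \Lambda$ is central. So is each vertex $v$ on a shortest path $P$ from $w$ to a two-way infinite path.
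\end{lem}

\begin{proof}
Let $O$ have diameter $d$. If $w$ is inside $O$, then $\Lambda$ meets $O$ on both sides of $w$, so $O$ lies within distance $3d/2$ of $w$. Suppose $v$ is inside $O$. Either $P$ meets $O$ after $v$, or the infinite path meets $O$. If $w$ is inside $O$, this gives $\dist(w,v) \leq 3d/2$. Otherwise, $P$ meets $O$ at some $p$ before $v$, and $\dist(p,v) \leq d$.
\end{proof}

\subsection{Holes}

A \emph{precoloring}, in $G$ or in $Q$, is a finite set $K \subseteq A$ colored from its lists so that vertices with a common neighbor have the same color. A vertex is \emph{marked} if its list contains the color of a neighbor in $K$. So, a marked vertex loses exactly one color. For a subgraph $X$ of $G-K$, let $\rho_K(X)$ be $2|V(X)|-|E(X)|$ minus the number of marked vertices in $X$.

\begin{lem}\label{lem: prune}
For every precoloring $K$ of $G$, some connected subgraph $X$ of $G-K$ contains a noncontractible cycle and has $\rho_K(X)<0$.
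\end{lem}

\begin{proof}
Let $K$ be a minimal counterexample. By Theorem~\ref{thm: AT}, some connected subgraph $R$ of $G-K$ has $\rho_K(R)<0$, and all cycles of $R$ are contractible. Let $\hat R$ be $R$ together with the discs bounded by its cycles, and let $K_1 = K - \hat R$. Given a subgraph $Y$ of $G$ lying in $\hat R$, join a new vertex to the vertices of $Y$ marked by $K_1$. The result is planar and bipartite, so $\rho_{K_1}(Y) \geq 0$. In particular, $K_1 \neq K$.

Let $X \subseteq G-K_1$ be connected and contain a noncontractible cycle. If $X$ misses $\hat R$, then $\rho_{K_1}(X)=\rho_K(X) \geq 0$. Otherwise, form $X'$ from $X$ by replacing $X \cap \hat R$ with $R$. Then, $X'$ is connected and contains a noncontractible cycle, and
$$\rho_{K_1}(X) = \rho_{K_1}(X \cap \hat R) + \rho_K(X') - \rho_K(R) > 0.$$
So, $K_1$ is a smaller counterexample.
\end{proof}

When a color $c$ has been fixed, $S$ denotes the set of vertices whose lists contain $c$, and subsets of $S \cap A$ or $S \cap B$ are regarded as precolored with $c$. Applying Lemma~\ref{lem: prune} to $S \cap A$ and lifting the cycle gives the following.

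\begin{cor}\label{cor: barrier}
For each color, $Q$ contains a two-way infinite path that avoids $S \cap A$.
\end{cor}

A \emph{hole} $H$, in $G$ or in $Q$, is a finite set of vertices and edges that contains all edges incident with its vertices. Let $\sigma(H)=|E(H)|-2|V(H)|$. The \emph{faces of $H$} are the faces incident with its edges. Together with $H$ they form an open set, whose components define the \emph{components} of $H$. A \emph{boundary vertex} is a vertex not in $H$ that is incident with a face of $H$. In $Q$, each component has an outer boundary cycle.

If a component $C$ has boundary walks of total length $\ell$ and Euler characteristic $\chi$, then $\sigma(C)=\ell/2-2\chi$. We have $\chi \leq 1$, and each isolated boundary vertex lowers $\chi$ by one. So, if $C$ has $b$ boundary vertices in one partite set, then
\begin{equation}\label{eq: euler}
\sigma(C) \geq \max\{0,b-2\}.
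\end{equation}

For a hole $H \supseteq K$, let $\val_K(H)$ be $\sigma(H)$ minus the number of marked vertices not in $H$. If $H$ is the complement in $G$ of a subgraph $X$ of $G-K$, then Euler's formula gives
\begin{equation}\label{eq: rho}
\rho_K(X)=4-2g+\val_K(H).
\end{equation}
The \emph{gain} $\gamma(K)$ of a precoloring of $Q$ is the minimum of $\val_K(H)$ over the holes $H \supseteq K$ of $Q$.

\subsection{The Cost of a Precoloring}

A \emph{scheme} for $K$ consists of a hole $H_0$, called the \emph{core}, and an ordering of $K-K_0$, where $K_0=K \cap H_0$. Let $\delta$ be the maximum of $\val_{K_0}(H_0)-\val_{K_0}(H)$ over the holes $H$ with $K_0 \subseteq H \subseteq H_0$. Let $n_0$ be the number of components of $H_0$. A neighbor of $a \in K-K_0$ is \emph{old} if it is adjacent to $K_0$ or to a vertex before $a$. Let $s(a)=\max\{0,2-j\}$, where $j$ is the number of old neighbors of $a$. The \emph{cost} of the scheme is
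$$\delta+2n_0+\sum_{a \in K-K_0} s(a).$$
The core is empty unless we specify it.

\begin{lem}\label{lem: cost}
Let $K \subseteq A$ have a scheme of cost at most $q$, and let $H \supseteq K$ be a hole. Let $H'$ be the union of the components of $H \cup H_0$ that meet $K \cup H_0$. Then, $H'$ has at most $\val_K(H)+q$ unmarked boundary vertices in $B$.
\end{lem}

\begin{proof}
Let $Y=V(H_0)-V(H)$. Form the hole $H_1$ from $H \cap H_0$ by deleting the edges between $Y$ and $K-K_0$. Each vertex of $Y$ that is marked by $K$ but not by $K_0$ is an end of a deleted edge. Hence,
$$\val_K(H)-\val_K(H \cup H_0) \geq \val_{K_0}(H_1)-\val_{K_0}(H_0) \geq -\delta.$$
By~\eqref{eq: euler}, it follows that $\val_K(H') \leq \val_K(H)+\delta$.

Suppose $H'$ has $n$ components and $u$ unmarked boundary vertices in $B$. For each boundary vertex $b \in B$, let $m_b$ be the number of components having $b$ on their boundary. By~\eqref{eq: euler},
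$$\val_K(H') \geq u+\sum_b (m_b-1)-2n.$$
List the components that meet $H_0$ first, and list the others in the order of their first vertices in $K$. If $a$ is such a first vertex, then each old neighbor of $a$ is a boundary vertex both of the component of $a$ and of an earlier component. So, $\sum_b (m_b-1) \geq 2(n-n_0)-\sum_a s(a)$, and the result follows.
\end{proof}

A \emph{track} is a sequence of distinct vertices of one partite set in which consecutive vertices share a face. An \emph{escape route} for $K$ is an infinite track of unmarked vertices that starts at a neighbor of $K$. The first vertex of an escape route that is not in $H'$ is a boundary vertex of $H'$. So,
\begin{equation}\label{eq: routes}
\text{if $K$ has cost at most $q$ and $n$ disjoint escape routes, then $\gamma(K) \geq n-q$.}
\end{equation}

\begin{lem}\label{lem: global}
If a precoloring $K$ of $Q$ has a scheme of cost at most $q$ with $K \cup H_0 \subseteq Z(w,r)$, then $\gamma(K)<2g$.
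\end{lem}

\begin{proof}
Project $K$ to $G$, take $X$ from Lemma~\ref{lem: prune}, and let $H$ be the complement of $X$. By~\eqref{eq: rho}, $\val_K(H)<2g$. Take $H'$ from Lemma~\ref{lem: cost}, and let $\Gamma$ be the union of $Z(w,r+1)$ and the boundary of $H'$. Fewer than $q+2g$ vertices of $\Gamma \cap B$ lie outside $Z(w,r+1)$. So, each component of $\Gamma$ either lies in $Z(w,r+2q+4g+2)$ or has diameter at most $2q+4g$. Hence, every cycle of $\Gamma$ is contractible.

Fill in the discs bounded by these cycles to obtain $\hat\Gamma$. The set $\Sigma-\hat\Gamma$ is connected, and it misses $H_0$ and the boundary of $H'$. It meets $X$, so it is disjoint from $H'$. Thus, the components of $H$ that meet $K$ lie in the simply connected component of $\hat\Gamma$ that contains $Z(w,r+1)$. They lift to a hole of $Q$, whose value is at most $\val_K(H)$ by~\eqref{eq: euler}.
\end{proof}

\begin{cor}\label{cor: enclose}
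Let $K \subseteq A$ be as in Lemma~\ref{lem: global}. Suppose a cycle $O'$ surrounds $K$, and at most $q$ vertices of $O' \cap A$ are not in $K$. Then, some cycle surrounding $O'$ has $K$ inside and has fewer than $2q+2g$ unmarked vertices in $B$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem: cost} to a hole of value less than $2g$. Add to $[O']$ the components of $H'$ that contain a vertex of $O'$, and take the outer cycle. Each of its vertices in $B$ is a boundary vertex of $H'$ or a vertex of $O'$ whose neighbors on $O'$ are not in $K$.
\end{proof}

\section{Fronts}\label{fronts}

\subsection{Convex Cycles}

When we precolor vertices of $A$, we call the vertices of a cycle $O$ in $A$ its \emph{corners} and those in $B$ its \emph{pins}. The \emph{exterior} of $O$ consists of the vertices, edges, and faces that are not inside $O$. We say $O$ is \emph{convex} if it has no exterior chord and no vertex outside $O$ is adjacent to two pins. A \emph{hull} of $O$ is a cycle with a maximal disc among the cycles that surround $O$ and use only pins of $O$. Every hull is convex.

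Let $a$ be a corner of a convex cycle $O$. To take a \emph{step} at $a$, add the faces at $a$ to $[O]$ and replace $O$ with a hull of the outer cycle. The new pins are neighbors of $a$, and by planarity they are consecutive. So, unless all pins are new, the step replaces an arc of $O$ through $a$ with a path
\begin{equation}\label{eq: step}
x_0\, u_0\, x_1\, u_1 \cdots x_s\, u_s\, x_{s+1},
\end{equation}
where $x_0,x_{s+1}$ are pins of $O$ and $x_1,\ldots,x_s$ are the new pins.

The following observation is used throughout. The corner $a$ is adjacent to two pins, so a precoloring in $A$ that is adjacent to those pins can absorb $a$ at no cost. A precoloring in $B$ that contains $x_0$ and a pin next to $a$ can likewise absorb $x_1,\ldots,x_j$, in that order, at no cost, because $a$ and $u_{i-1}$ are old neighbors of $x_i$.

A \emph{ray} is a one-way infinite path in the exterior that starts on $O$. Given disjoint rays $R_1,\ldots,R_m$ in cyclic order, let $\Omega_i(t)$ be the closed part of the exterior between $R_{i-t}$ and $R_{i+t}$ that contains $R_i$. An exterior path of length at most $t$ that starts on $R_i$ stays in $\Omega_i(t)$. For any exterior path and either partite set, there is a track \emph{alongside} the path. It uses exterior faces, and each of its vertices is on the path or is joined to it by an exterior edge.

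The next three lemmas are proved in the appendix.

\begin{lem}\label{lem: escape}
Let $K \subseteq A$ be inside a convex cycle $O$, and let $y$ be an unmarked pin adjacent to $K$. If $y \in \Omega_i(11)$, then $\Omega_i(17)$ contains an escape route starting at $y$. Only the rays $R_{i \pm t}$ with $11 \leq t \leq 17$ are needed for this.
\end{lem}

\begin{lem}\label{lem: visible}
Let $O$ be a convex cycle of length at least $6$, and let $R$ be an exterior path from $O$ to a vertex $y$. Then, some sequence of steps ends with $y$ on the cycle. Every vertex added to the disc is within exterior distance $7$ of $R$, or is separated from infinity in the exterior by such vertices.
\end{lem}

\begin{lem}\label{lem: rays}
Let $O$ be $20m$-wide, and let $\Gamma$ be a one-way infinite path in $Q$ that starts at distance less than $t$ from $O$. Then, there are $m$ disjoint rays, each with an initial segment that ends on $\Gamma$ at distance at least $t$ from $O$. These segments are surrounded by a cycle lying within distance $t+50m+2$ of $O$.
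\end{lem}

\subsection{Fronts Cannot Be Wide}

Fix a color. A \emph{$q$-front} is a triple $(O,K,K')$ in which $O$ is convex, $K \subseteq S \cap A$ is inside $O$, $K' \subseteq S \cap B \cap [O]$, and the following hold.
\begin{itemize}
\item Both $K$ and $K'$ have schemes of cost at most $q$. Their cores lie inside $O$, except possibly for vertices of $K'$ and the edges at those vertices.
\item At most $q$ vertices of $K$ have no neighbor in $K'$.
\item At most $q$ vertices of $O$ are \emph{irregular}. A pin is irregular if it is in $K'$ or is not marked by $K$. A corner is irregular if it has a neighbor in $K'$.
\end{itemize}
The sets $K$ and $K'$ are alternative precolorings, and we never use both at once. A cycle $O$ is \emph{$r$-close} to $v$ if $O \subseteq Z(v,r)$ and $\dist(v,O) \leq r$. Let $k(q)=16000(q+g)$. It is important that this does not depend on $r$.

\begin{pro}\label{pro: front}
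If the cycle of a $q$-front is $r$-close to a vertex $w \in \Lambda$, then it is not $k(q)$-wide.
\end{pro}

\begin{proof}
Let $C$ be the path from Corollary~\ref{cor: barrier}, let $P$ be a shortest path from $w$ to $C$, and let $r_0=2k(2)+10$. Suppose $(O,K,K')$ is a $q$-front whose cycle is $k(q)$-wide and $r$-close to some $v \in P$. We will find a $2$-front whose cycle is $k(2)$-wide and $r_0$-close to a later vertex of $P$. Since $P$ is finite, repeating this gives a contradiction.

Let $\Gamma$ follow $P$ from $v$ and then follow $C$. Apply Lemma~\ref{lem: rays} with $m=800(q+g)$ and $t=r+7r_0+1$. Divide the rays into $4q+4g$ blocks of $200$ consecutive rays. At least $3q+4g$ blocks are \emph{clean}, meaning that the closed region between the first and last ray contains no irregular vertex. In a clean block, number the rays from left to right, and call the initial segments of $R_{60}$ and $R_{140}$ its \emph{probes}.

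We claim that for some probe, all vertices within exterior distance $3$ of it are in $S$. Suppose not. For each probe, apply Lemma~\ref{lem: visible} to such a vertex $y \notin S$, using a path that follows the probe and then goes to $y$. All changes occur strictly between $R_{i-11}$ and $R_{i+11}$, where $i \in \{60,140\}$, so different probes do not interact. Carry out the steps until one of the following happens:
\begin{itemize}
\item[(a)] a step creates a pin not in $S$;
\item[(b)] the next step would be at a corner $u \notin S$, or $u=y$ is a corner.
\end{itemize}
Every step taken is at a vertex of $S$, and in case (b) every new pin is in $S$.

Suppose (a) occurs in $q+2g$ clean blocks. For one such probe in each of these blocks, add to $K$ the corners at which steps were taken. This costs nothing. Lemma~\ref{lem: escape} gives $q+2g$ disjoint escape routes, and~\eqref{eq: routes} contradicts Lemma~\ref{lem: global}.

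So, there are $n=2q+2g$ clean blocks in which both probes end in (b). We extend $K'$ in each of these blocks. For each probe, define a \emph{pointer} on its successive cycles, working backward in time. On the last cycle the pointer is $u$. If after a step at $a$ the pointer is one of $u_0,\ldots,u_s$ in~\eqref{eq: step}, then before the step it is $a$. Otherwise, it does not change.

Add to $K'$, in order, the pins of $O$ between the two initial pointers. Each has a neighbor in $K$, and each but the first shares a corner with its predecessor. So, this costs $1$ per block, plus at most $q$ in total for the vertices of $K$ with no neighbor in $K'$. Next, go through the steps of the right probe, and add each new pin that is created to the left of the pointer. At all times the pins between the two pointers are colored, so these additions cost nothing. Treat the left probe symmetrically. The resulting set has cost at most $2q+n$.

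No corner of the block to the right of the right pointer has a colored neighbor. This holds initially because the block is clean, and each step preserves it. Indeed, the new cycle has no exterior chord, and when the pointer moves from $a$ to $u_j$ with $j<s$, the edge $ax_{j+1}$ separates the colored pins from $u_{j+1},\ldots,u_s$ in the added region.

Now, start at the final right pointer $u$, follow the final cycle to the right until it meets $R_{160}$, and then follow $R_{160}$. The track in $A$ alongside this path is an escape route. Its first vertex $u$ has a colored neighbor but is not in $S$. Its other corners have no colored neighbor. Each of its vertices outside the cycle is either within distance $1$ of $R_{160}$, and so too far from the colored pins, or is adjacent to an uncolored pin, and so to no other pin. The left probe gives a second route in the same way. Thus, there are $2n$ disjoint escape routes, and the gain is at least $n-2q=2g$. This contradicts Lemma~\ref{lem: global}, and the claim follows.

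Let $v' \in \Gamma$ be the end of the probe given by the claim. Since $v'$ and its neighbors are in $S$, we have $v' \notin C$. So, $v'$ is a later vertex of $P$. Also, $O$ misses $Z(v',r_0)$. Otherwise, $O$ and $v$ would be inside a cycle lying within distance $r_0$ of $v'$. Since $v$ is central, this would give $\dist(v',O) \leq 7r_0+r<t$.

Follow the probe backward from $v'$ until it first leaves $Z(v',r_0-10)$. Let $K'_1$ be the set of vertices of $B$ on or adjacent to this path, and let $K_1=N(K'_1)$. Both sets lie in $S$, and so does $N(K_1)$. Each of $K_1$ and $K'_1$ can be ordered so that every vertex but the first shares a face with an earlier one, so each has cost $2$. Let $O_1$ be a hull of the outer cycle of the faces at $K_1$. Then, $(O_1,K_1,K'_1)$ is a $2$-front, $O_1$ is $r_0$-close to $v'$, and $O_1$ is $k(2)$-wide by~\eqref{eq: wide}.
\end{proof}

Our first application lets us ignore the fact that degrees are unbounded.

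\begin{cor}\label{cor: short}
For every $r$ there is an $\ell(r)$ such that, for each $w \in \Lambda$, the set $Z(w,r)$ is inside a cycle of length at most $\ell(r)$.
\end{cor}

\begin{proof}
Let $q=2g+4$ and $M=k(3q+2g)$. We first show that each vertex $h$ at bounded distance from $w$ is inside a cycle of length at most $M$. Say $h \in B$, and fix a color in $L(h)$. The precoloring $\{h\}$ has cost $2$. By Lemmas~\ref{lem: cost} and~\ref{lem: global}, $h$ is inside a cycle $O'$ on which fewer than $2g+2$ vertices of $A$ are not marked by $h$. The marked vertices of $O'$, in cyclic order, form a set $K$ of cost at most $q$.

Let $O$ be a hull of the cycle given by Corollary~\ref{cor: enclose}. Then, $(O,K,\{h\})$ is a $(3q+2g)$-front. If $O$ were $M$-wide, it would have a marked pin and would lie within bounded distance of $h$, contrary to Proposition~\ref{pro: front}.

Now, start with such a cycle around $w$. Put such a cycle around each of its vertices, take the outer cycle of the union, and repeat $r$ times. Since $w$ is central, all vertices used are at bounded distance from $w$. So, $\ell(r)=M^{r+1}$ suffices.
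\end{proof}

\section{Precolorings with Positive Gain}\label{positive}

In this section we prove the following.

\begin{pro}\label{pro: gadget}
There is an $R=R(g)$ with the following property. If $w \in \Lambda$ is not inside a $6$-cycle, then $Z(w,R)$ contains a precoloring, in $A$ or in $B$, with gain at least $1$.
\end{pro}

Fix such a vertex $w$ and a color in $L(w)$.

\subsection{Kernels}

Let $U \subseteq S$ be finite. A vertex $v$ \emph{may own} an incident edge $vx$ unless $v \in U$ and $x \in S-U$. For a finite vertex set $T$, let $f_U(T)$ be the number of edges that some vertex of $T$ may own, minus $2|T|$. Note that $f_U$ is additive over the components of $Q[T]$.

\begin{lem}\label{lem: kernel}
Suppose that $w \in U$, that $f_U(T) \geq 0$ for all $T$, and that $f_U(T) \geq 2$ whenever $w \in T$. Then, $U$ contains a precoloring with gain at least $1$.
\end{lem}

\begin{proof}
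By Hall's theorem and compactness, we can let $w$ own four edges and every other vertex own two, with no edge owned twice. Direct each owned edge away from its owner. The resulting digraph on $U-w$ is bipartite, so it has a kernel $J$~\cite{R53}. That is, no arc joins two vertices of $J$, and every other vertex of $U-w$ has an arc to $J$. Say $w \in A$.

If $w$ has two arcs to $J$, let $K=J \cap B$. Every marked vertex has an edge to $K$ that is not owned by its end in $K$. For a vertex of $U-w-J$ this is its arc to $J$, and for a vertex of $J$ or of $S-U$ it is any edge to $K$. The vertex $w$ has two such edges. If $w$ has at most one arc to $J$, let $K=(J \cap A) \cup \{w\}$. Then, all but at most one of the marked vertices have such an edge.

Let $H \supseteq K$ be a hole. It contains the edges owned by its vertices. There are $2|V(H)|$ of these, and two more if $w \in H$. It also contains the edges just described for the marked vertices not in $H$. In both cases, $\val_K(H) \geq 1$.
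\end{proof}

Suppose $w$ is inside a convex cycle $O$, and $D$ is a finite set of exterior vertices that meets every ray starting at a corner in $S$. An exterior vertex is \emph{exposed} if it starts an infinite exterior path that avoids $D$. Let $U$ be the set of vertices of $S$ that lie in $[O]$ or are not exposed. For a cycle $C$, call a vertex of $C \cap A$ \emph{covered} if it is in $S$, is outside $O$, and is adjacent to an exposed pin of $O$ that is in $S$ and inside $C$. Call the other vertices of $C \cap A$ \emph{open}.

\begin{lem}\label{lem: dual}
Either $U$ contains a precoloring with gain at least $1$, or $w$ is inside a cycle $C$ that has at most $2|D|+3$ open vertices, and at most $3$ if $[C] \cap D=\emptyset$.
\end{lem}

\begin{proof}
Suppose there is no such cycle, and let $f=f_U$. Every edge from $U-D$ to $S-U$ joins an exposed pin to a vertex outside $O$, and by convexity these outside vertices are distinct. Let $T$ be connected and disjoint from $D$, and let $C$ be the outer cycle of the faces at $T$. By~\eqref{eq: euler},
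\begin{equation}\label{eq: open}
f(T) \geq (\text{the number of open vertices of } C)-2.
\end{equation}
In particular, $f(T) \geq 2$ if $w \in T$.

We also have $f(T) \geq 0$. If $T$ contains no pin, this follows from~\eqref{eq: euler}. Suppose $T$ contains a pin and $C$ has at most one open vertex. By convexity, both neighbors on $C$ of a vertex in $C \cap B \cap [O]$ are open. So, $C$ meets $[O]$ in at most one corner and nowhere else. Since a pin is inside $C$, so is $w$, contrary to our assumption.

Hence, every finite $T$ has $f(T) \geq -2|D|$. Moreover, if $w \in T$ and $T_w$ is the component of $Q[T-D]$ containing $w$, then
\begin{equation}\label{eq: comp}
f(T) \geq f(T_w)-2|D|.
\end{equation}

We now shrink $U$. Let $U_0=U$. While $f_{U_i}$ takes a negative value, let $T_i$ be an inclusion-minimal minimizer of $f_{U_i}$, and let $U_{i+1}=U_i-T_i$. Checking one edge at a time shows that
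$$f_{U_{i+1}}(T)+f_{U_i}(T_i) \geq f_{U_i}(T \cup T_i)+f_{U_i}(T \cap T_i).$$
So, $f_{U_{i+1}}(T) \geq f_{U_i}(T \cup T_i)$, and each $f_{U_i}$ is bounded below. Each $T_i$ meets $U_i$ by~\eqref{eq: euler}, so the process stops. Let $T^-$ be the union of the sets $T_i$, and let $U'=U-T^-$. Then,
$$f_{U'}(T) \geq \max\{0,f(T \cup T^-)\} \quad \text{for all } T.$$
By minimality, $f_{U_i}$ is negative on each component of $T_i$. So, each such component meets $D$, or meets or is adjacent to an earlier $T_j$. Thus, every component of $T^-$ meets $D$.

Suppose that $w \in T \cup T^-$ and $f_{U'}(T) \leq 1$. Let $T_w$ be the component of $Q[(T \cup T^-)-D]$ containing $w$. By~\eqref{eq: open} and~\eqref{eq: comp}, its outer cycle has at most $2|D|+3$ open vertices, so the disc of this cycle misses $D$. Hence, $T_w$ is a component of $T \cup T^-$ that misses $D$. It therefore neither meets nor is adjacent to $T^-$. This gives $f_{U'}(T) \geq f_{U'}(T_w)=f(T_w) \geq 2$, a contradiction.

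Taking $T=\emptyset$ shows that $w \in U'$. So, Lemma~\ref{lem: kernel} applies to $U'$.
\end{proof}

\subsection{Constructing a Front}

A \emph{$p$-nucleus} is a pair $(O_0,K_0)$ in which $O_0$ is convex, $K_0 \subseteq S \cap A$ is inside $O_0$, at most $p$ pins have no neighbor in $K_0$, and the scheme whose core is everything inside $O_0$ has cost at most $p$.

\begin{lem}\label{lem: round}
For every $p$ there is a $q(p)$, and for all $p$, $r \geq 4$, and $r'$ there is an $R$, such that the following holds. Let $(O_0,K_0)$ be a $p$-nucleus with $Z(w,r)$ inside $O_0$ and $O_0 \subseteq Z(w,r')$. Suppose $Z(w,R)$ contains no precoloring with gain at least $1$. Then, with $A$ and $B$ interchanged, there is a $q(p)$-front $(O^*,K^*,K')$ in $Z(w,R)$ such that $(O^*,K^*)$ is a $5$-nucleus and $Z(w,r-4)$ is inside $O^*$.
\end{lem}

\begin{proof}
Let $m=200(p+g)$, $b=2m+3$, $q=q(p)=2p+14b$, and $r_1=r'+2k(q)+2m$. By Corollary~\ref{cor: short}, there is a cycle $C_1$ of bounded length with $Z(w,r_1)$ inside. There is also a cycle $C_2$ of bounded length $\ell$ such that all vertices within distance $3$ of $[C_1]$ are inside $C_2$. Let $q_2=5\ell+2p+2g$ and $r_2=r_1+2k(q_2)$.

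Starting from $(O,K)=(O_0,K_0)$, we take steps at corners in $S$ and add these corners to $K$. Only the exceptional pins of $O_0$ can raise the cost, and each does so at most once. So, the cost of $K$ never exceeds $2p$. Call a vertex of $O$ \emph{remote} if it starts a ray that avoids $[C_1]$. We allow a step at $a \in S$ if $a$ is not remote, or if all the new pins are in $S$. We stop when $O \not\subseteq Z(w,r_2)$ or when no step is allowed.

\medskip
\noindent\emph{Claim 1. The cycle $O$ stays in $Z(w,r_2)$.}

Suppose not. Let $F$ be the set of vertices that are not inside $C_2$ and were remote pins at some time. Order $F$ by time of creation, and within a step as in~\eqref{eq: step}. Let $x_i \in F$ be created by a step at $a$. This step has the form~\eqref{eq: step}, since $w$ is central and far from $a$. The corner $a$ was remote, so $x_i \in S$. The pin $x_{i-1}$ and the pins next to $a$ were also remote. So, if $x_i$ is outside $C_2$, then each of $a$ and $u_{i-1}$ is an old neighbor of $x_i$ or lies on $C_2$. A vertex of $C_2$ can fail to be old only once, so $F$ has cost at most $2\ell$.

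Let $O'$ be the outer cycle of $[O] \cup [C_2]$. Each vertex of $O' \cap B$ is in $F$ or on $C_2$. Interchange $A$ and $B$, apply Corollary~\ref{cor: enclose} to $F$ and $O'$, and take a hull $O''$. Every vertex of $F$ has a neighbor in $K$, and every corner of $O''$ with a neighbor in $K$ lies on $C_2$. So, $(O'',F,K)$ is a $q_2$-front. It is $k(q_2)$-wide by~\eqref{eq: wide}, and $O''$ lies within bounded distance of $F$. This contradicts Proposition~\ref{pro: front}, and the claim follows.

\medskip
Thus, we stop when no step is allowed. Every corner in $S$ is now remote, and a step at it would create a pin not in $S$. Suppose $m$ disjoint rays start at corners in $S$. Take steps at the starting corners of every hundredth ray. Lemma~\ref{lem: escape} gives $2p+2g$ disjoint escape routes, contrary to~\eqref{eq: routes} and Lemma~\ref{lem: global}. So, by Menger's theorem, a set $D$ with $|D|<m$ meets all rays from corners in $S$.

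For each such corner, take a minimal subset of $D$ that meets its rays. By planarity this subset is connected through exterior faces, so it has diameter at most $2m$. It has a vertex outside $C_1$ because the corner is remote. Replacing $D$ with the union of these subsets, we may assume that $D$ misses $Z(w,2k(q))$. Each of the subsets meets $O$ or lies on a short closed curve around $O$. So, the set $U$ of Lemma~\ref{lem: dual} lies in $Z(w,R)$ for a bounded $R$.

Let $C$ be the cycle given by Lemma~\ref{lem: dual}. Let $K^*$ be the set of exposed pins of $O$ that are in $S$ and inside $C$. Let $O^*$ be a hull of $C$ with $A$ and $B$ interchanged, and let $K'=K \cap [O^*]$. All but at most $b$ pins of $O^*$ are covered vertices of $C$, and so they are marked by $K^*$. A vertex of $O^* \cap B \cap [O]$ has no covered neighbor on $O^*$, since $O$ is convex. Hence, at most $2b$ vertices of $O^*$ lie in $[O]$. Let $H^*$ be the hole consisting of everything inside $O^*$.

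\medskip
\noindent\emph{Claim 2. If $K^* \subseteq H \subseteq H^*$, then $\val_{K^*}(H) \geq -2-4|D \cap [O^*]|$.}

List the exterior faces at the pins of $O$ in cyclic order. Consecutive faces are linked by a vertex of $A$, which is a corner or an outside neighbor of a pin. These links are distinct by convexity. Let $X$ be a component of $H$ containing some $x \in K^*$. Starting from the faces at $x$, move along the list in each direction for as long as the faces belong to $X$. At most one component contains the whole list. For any other component we stop at two distinct links, and both are boundary vertices of $X$.

Such a link can be marked by $K^* \cap X$ only if it is a corner in $S$. In that case it is not exposed, so we have left an arc of exposed vertices of $O$ at a vertex of $D \cap [O^*]$. This happens for at most $2|D \cap [O^*]|$ components. Every other component that meets $K^*$ has two boundary vertices in $A$ that it does not mark. The claim follows by summing~\eqref{eq: euler} over the components.

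\medskip
\noindent\emph{Claim 3. The set $K'$ has cost at most $2p+14b$.}

Let $H_0$ be the core of $K$, and let $K_1=K_0 \cap [O^*]$. As the new core take $H_1$, which consists of $H_0 \cap H^*$ together with $K_1$ and the edges at $K_1$. It has at most $3b+1$ components. Let $K_1 \subseteq H \subseteq H_1$ be a hole. Form $H^+$ from $H \cup (H_0-H_1)$ by removing the vertices of $O^*$ that are not in $K_0$. Then, $H^+$ is a hole with $K_0 \subseteq H^+ \subseteq H_0$, and
$$\val_{K_1}(H_1)-\val_{K_1}(H) \leq \val_{K_0}(H_0)-\val_{K_0}(H^+)+4b.$$
So, $\delta$ increases by at most $4b$. Keep the order of the remaining vertices. An old neighbor that is inside $O^*$ remains old, so $\sum s(a)$ increases by at most $2$ for each vertex of $O^* \cap [O]$. The total increase is at most $6b+4b+4b$, as claimed.

\medskip
By Claim 2, the scheme for $K^*$ with core $H^*$ has cost at most $b+4m+2 \leq q$. At most $p$ vertices of $K^*$ have no neighbor in $K'$. Each irregular vertex of $O^*$ is open or lies in $[O]$. So, $(O^*,K^*,K')$ is a $q$-front. Its cycle is short or lies within bounded distance of $O$, so it lies in $Z(w,R)$ for a bounded $R$.

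By Proposition~\ref{pro: front} and~\eqref{eq: wide}, $[O^*] \subseteq Z(w,2k(q))$. So, $[O^*]$ misses $D$, and $C$ has at most $3$ open vertices. Then, $\val_{K^*}(H^*) \leq 1$, and Claim 2 shows that $(O^*,K^*)$ is a $5$-nucleus. Finally, $O^*$ has at least four pins by the choice of $w$. So, each of its vertices is within distance $4$ of a covered vertex, which is outside $O$. It follows that $Z(w,r-4)$ is inside $O^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro: gadget}]
Suppose there is no such precoloring, and let $r=2k(q(5))+9$. A hull of the cycle from Corollary~\ref{cor: short}, together with the empty set, is an $\ell(r)$-nucleus with $Z(w,r)$ inside. Lemma~\ref{lem: round} turns it into a $5$-nucleus with $Z(w,r-4)$ inside. A second application gives a $q(5)$-front with $Z(w,r-8)$ inside. By~\eqref{eq: wide} its cycle is $k(q(5))$-wide, contrary to Proposition~\ref{pro: front}.
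\end{proof}

\section{List Coloring Locally Planar Bipartite Graphs}\label{final}

It remains to find enough vertices to which Proposition~\ref{pro: gadget} applies, and to add up their gains.

\begin{lem}\label{lem: hexagon}
Among any three consecutive vertices of $\Lambda$, one is not inside a $6$-cycle.
\end{lem}

\begin{proof}
Since every 4-cycle bounds a face, \eqref{eq: euler} shows that every nonempty hole of $Q$ has $\sigma \geq 1$. The hole inside a 6-cycle has $\sigma=1$. Since $\sigma(H \cup H')+\sigma(H \cap H')=\sigma(H)+\sigma(H')$, two holes with $\sigma=1$ that share an edge have a union with $\sigma=1$. So, if the lemma fails, the three vertices are inside a single cycle of length at most $6$. This is impossible because $\Lambda$ is a geodesic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The case $g \leq 2$ follows from Theorem~\ref{thm: AT}, so we continue with the counterexample $G$. Choose $4g$ vertices of $\Lambda$ that are not inside 6-cycles, with consecutive distances between $\Delta$ and $\Delta+2$, where $\Delta=\Delta(g)$ is large. Apply Proposition~\ref{pro: gadget} to each. By symmetry, we obtain vertices $w_1,\ldots,w_{2g}$ and precolorings $K_i \subseteq A \cap Z(w_i,R)$ with $\gamma(K_i) \geq 1$.

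As a core for $K_i$, take everything inside the cycle from Corollary~\ref{cor: short}. This scheme has cost at most $\ell(R)$, and it lies in $Z(w_i,R')$, where $R'=2\ell(R)$. Let $q=2g\ell(R)$ and $R''=R'+2q+4g+2$. Since the vertices $w_i$ are central, the sets $Z(w_i,R'')$ are pairwise disjoint when $\Delta$ is large. So, $K=\bigcup_i K_i$ is a precoloring of cost at most $q$.

By Lemma~\ref{lem: global}, some hole $H \supseteq K$ has $\val_K(H)<2g$. Consider the outer cycle of a component of the hole $H'$ from Lemma~\ref{lem: cost}. Fewer than $q+2g$ of its vertices in $B$ lie outside $\bigcup_i Z(w_i,R'+1)$. So, either it lies in a single set $Z(w_i,R'')$, or it misses that union and has length less than $2q+4g$. In the second case at most one $w_i$ is inside it, because the $w_i$ are central and $\Delta$ is large. In both cases the component meets at most one $K_i$.

The same is then true of each component of $H$. By~\eqref{eq: euler},
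$$\val_K(H) \geq \sum_{i=1}^{2g} \gamma(K_i) \geq 2g.$$
This contradiction completes the proof.
\end{proof}

\appendix

\section{Appendix}

Here we prove the three lemmas postponed from Section~\ref{fronts}.

\begin{proof}[Proof of Lemma~\ref{lem: escape}]
Let $T$ be the set of vertices that can be reached from $y$ by a track that uses exterior faces and avoids the other pins. Suppose $T$ is finite. Add the exterior faces at $T$ to $[O]$, and take the outer cycle. It has $y$ inside, and all its vertices in $B$ are pins of $O$. By convexity, $O$ is the only exterior cycle whose vertices in $B$ are all pins. This is a contradiction.

So, there is an infinite such track from $y$. All its vertices after $y$ are outside $O$, and hence they are unmarked. Take tracks in $B$ alongside $R_{i-15}$ and $R_{i+15}$, and keep the part of each from its last pin onward. Our track can leave the region between these two only through one of their vertices that is not a pin. If it reaches such a vertex, we follow that track from then on.
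\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: visible}]
Take a track in $A$ alongside $R$, from a corner to $y$ or to a neighbor of $y$. While $y$ is outside the current cycle, the last vertex of the track in the current disc is a corner. Step there. If $y$ arrives on the cycle, we are done. Otherwise, some step, at a corner $a$ of a cycle $O_1$, moves $y$ from the outside to the inside. We do not take that step.

Let $Q_1$ be the exterior of $O_1$ together with a new vertex $z$ joined to all pins. It is a quadrangulation, and by convexity each of its 4-cycles bounds a face. Let $M$ be the graph on the partite set of $z$ in which two vertices are adjacent when they share a face. If $y \in B$, add $y$ to $M$ and join it to its neighbors. The graph $M$ is 3-connected, since a separation of order at most 2 would give a parallel edge or a nonfacial 4-cycle in $Q_1$.

In the notation of~\eqref{eq: step}, each cycle $ax_iu_ix_{i+1}$ with $1 \leq i<s$ bounds a face. So, by symmetry, $y$ lies in the region between $O_1$ and the path $ax_1u_0x_0$. A path of $M$ can leave this region only through $z$, $a$, or $u_0$. Take three paths in $M$, disjoint except at $y$, from $y$ to $z$ and to two vertices far beyond all the cycles considered here. The last two use $a$ and $u_0$, so the path $\pi$ to $z$ stays in the region.

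Now, continue from $O_1$ as in the first paragraph, using the track $\pi-z$ (without $y$ if $y \in B$). Suppose $y$ again passes to the inside of a cycle $O_2$ without having been on a cycle. Consider the graph formed by the edges at $z$ and, for each step after $O_1$, the edges from its corner to the two adjacent pins and to the new pins. This graph is connected and lies in the disc of $O_2$. It contains every pin of $O_2$, and it contains neither $y$ nor a corner of $O_2$. The other two paths avoid this graph, so they first meet $O_2$ at the same corner. This is a contradiction.

Each step adds only vertices within exterior distance $3$ of its corner, together with regions that these vertices cut off. The steps up to and including the one at $a$ are within distance $1$ of $R$, and the later steps are in the region added by the step at $a$. This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: rays}]
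Let $d$ denote distance from $O$ in the exterior. Let $P$ be a ray on which $d$ takes the values $0,1,2,\ldots$ in order. For $j \geq 1$, let $O_j$ be the outer cycle of the union of $[O]$ and the faces at vertices with $d<j$. Then, $d \in \{j,j+1\}$ on $O_j$. After rerouting along one edge of $P$ if necessary, $O_j$ meets $P$ in a subpath. Let $n=10m$ and $t'=t+5n+1$. Take a subpath of $\Gamma$ from $u \in O_t$ to $v \in O_{t'}$ that lies between these cycles.

Lift everything to the universal cover of the exterior, which is a strip. Index the lifts $P_j$ of $P$ from left to right. By choosing the direction, we may assume that $u$ is between $P_0$ and $P_1$ and that $v$ is not to the left of $P_0$. A path of length $\ell$ between two lifts of $P$ yields a cycle of length at most $2\ell$ surrounding $O$. So, distinct lifts are at distance more than $n$. For $x$ between $P_j$ and $P_{j+1}$, let
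$$\psi(x)=jn+\min\{n,\dist(x,P_j)\}+\min\{5n,\max\{0,d(x)-t-1\}\}.$$
Then, $\psi$ changes by at most $2$ along an edge, and it increases by $n$ under the covering translation.

Let $s=2n+10i$ with $0 \leq i<m$. Take the faces at the component of $\{x : \psi(x) \leq s\}$ that contains the far left of the strip. The boundary of their union contains a ray that separates the far left from the far right, and $|\psi-s| \leq 4$ on this ray. These ranges of values are disjoint modulo $n$, so the $m$ rays project to disjoint rays.

Follow the lift of $O_t$ from the far left to $u$, then $\Gamma$ to $v$, and then the lift of $O_{t'}$ to the far right. Each ray meets this walk no later than it first meets the lift of $O_{t'}$. We have $\psi \leq n$ on the first part of the walk and $\psi \geq 5n$ on the last part. So, the meeting point is on the subpath of $\Gamma$, where $d \geq t$. The initial segments up to these points are surrounded by $O_{t'}$.
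\end{proof}

\end{document}
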